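\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\bV}{\overline{V}}
\DeclareMathOperator{\VSP}{VSP}
\DeclareMathOperator{\Ap}{Ap}
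\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title[Power sums confined in the White surface]
{Power sums of trigonal Scorza quartics confined in the White surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi and Zucconi mapped a blow-up of the quintic del Pezzo threefold
injectively onto a component of the variety of power sums of a trigonal
Scorza quartic confined in a White surface. They conjectured that the map is
an embedding and that there is no other component. We prove this conjecture
in every genus $g\geq 4$. More precisely, the blow-up is isomorphic to the
scheme of all apolar subschemes of minimal length of the surface. We also
show that the confinement cannot be removed in any genus $g\geq 4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Power sums and apolar schemes}~

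The ground field is $\mC$. Let $W$ be a vector space and $\mP_*W$ the space of
its lines. We regard $F\in S^4W$ as a linear functional on the quartic forms
on $\mP_*W$. It is \emph{non-degenerate} if the pairing $F(QQ')$ on quadratic
forms is perfect. A subscheme $Z\subset\mP_*W$ is \emph{apolar} to $F$ if $F$
kills every quartic containing $Z$. A reduced finite scheme
$\{[\omega_1],\dots,[\omega_n]\}$ is apolar exactly when $F$ is a linear
combination of the $\omega_j^4$.

\begin{defn}
For a subvariety $S\subset \mP_*W$, the \emph{variety of power sums of $F$
confined in $S$} is
\[
\VSP(F,n;S):=\overline{\{\{[\omega_1],\dots,[\omega_n]\}\subset S\mid
F=\omega_1^4+\dots+\omega_n^4\}}\subset\Hilb^n\mP_*W .
\]
For $S=\mP_*W$ we write $\VSP(F,n)$.
\end{defn}

Suppose that $F$ is non-degenerate and $n=\dim S^2W$. Then an apolar scheme
lies on no quadric, so it has length at least $n$. On the open subscheme of
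$\Hilb^nS$ of schemes lying on no quadric, the quartics containing $Z$ form a
vector bundle. We denote by $\Ap(F;S)$ the zero scheme of $F$ as a linear form
on this bundle. Its points are all the apolar subschemes of $S$ of length $n$,
smoothable or not. For the role of such schemes in the study of power sums,
see \cite{RS}.

\subsection{The contributions of Mukai and of Takagi and Zucconi}~

Mukai \cite{Mu} showed that $\VSP(F,6)$ is a prime Fano threefold of genus
twelve for a general plane quartic $F$. Takagi and Zucconi \cite{TZ} extended
this picture as follows; their paper appeared in two parts as \cite{TZ11,TZ12},
and we use the numbering of \cite{TZ}.

Let $B\subset\mP^6$ be the quintic del Pezzo threefold. Let $C\subset B$ be a
smooth rational curve of degree $d\geq6$, general in the family constructed in
\cite[Proposition 2.2.1]{TZ}. Put
\[
g:=d-2,\qquad n:=\binom{g+1}{2},\qquad N:=\binom g2 .
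\]
The pairs $(l,t)$, with $l$ a line on $B$ and $t\in l\cap C$, form a trigonal
curve $\sH_1$ of genus $g$ with a non-effective theta characteristic. Let $F$
be its Scorza quartic \cite[\S 9]{DK}. A \emph{marked conic} is a conic on $B$
together with a length two subscheme of its intersection with $C$. Marked
conics form a White surface $\sH_2\subset\mP_*H^0(K_{\sH_1})$. The curve $C$
has $N$ bi-secant lines $\beta_i$ on $B$. Let $A\to B$ be the blow-up along
$C$, and $\tA\to A$ the blow-up along the strict transforms $\beta_i'$ of the
$\beta_i$.

\begin{thm}[{\cite[Theorem 2.5.12 and Proposition 3.6.1]{TZ}}]\label{thm:TZ}
Sending a general point of $B$ to the $n$ marked conics through it defines an
injective morphism $\Phi\colon\tA\to\Hilb^n\mP^{g-1}$. Its image is an
irreducible component of $\VSP(F,n;\sH_2)$.
\end{thm}

In \cite[\S1.3]{TZ} they conjecture that $\Phi$ is an embedding and that its
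image is the whole of $\VSP(F,n;\sH_2)$. Later work has given a theta function
formula for Scorza quartics \cite{FI}, their generic smoothness \cite{CR1} and
explicit examples \cite{CR2}. As far as we know, both halves of the conjecture
have remained open.

\subsection{The main results}~

We prove the conjecture for every smooth rational curve $C\subset B$ of degree
$d\geq 6$ with the following properties.
\begin{enumerate}[(G1)]
\item $C$ spans $\mP^6$, and $\sH_1$ is smooth and connected.
\item No line on $B$ meets $C$ in length three or more. Exactly $N$ lines meet
it in length two, and they are pairwise disjoint.
\item For every $b\in B$, the double projection from $b$ maps $C$ birationally
onto its image.
\end{enumerate}
A general $C$ has these properties, by Propositions 2.2.1, 2.2.2, 2.2.4, 2.2.6
and Corollaries 2.3.1, 2.3.2 of \cite{TZ}. For each such curve we define $F$ by
the closed formula (\ref{eq:F}). For general $C$ it is the quartic of Theorem
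\ref{thm:TZ}; see the remark in \ref{ss:quartic}.

\begin{thm}\label{thm:main}
Assume \textup{(G1)--(G3)}. Then $F$ is non-degenerate, and the map sending a
general point of $B$ to the marked conics through it extends to an isomorphism
of schemes
\[
\Phi\colon\tA\xrightarrow{\ \sim\ }\Ap(F;\sH_2).
\]
In particular $\Phi$ is a closed embedding into $\Hilb^n\mP^{g-1}$ with image
$\VSP(F,n;\sH_2)$.
\end{thm}

Thus $\VSP(F,n;\sH_2)$ is a smooth irreducible rational threefold of Picard
number $N+2$. Every apolar subscheme of $\sH_2$ of length $n$ is a limit of
power sum decompositions, and every such limit is apolar. In
\cite[Corollary 3.7.3]{TZ} one need neither select a component nor normalize.

Mukai's theorem involves no confinement, so one may hope to drop it, at least
for large $g$. This is never possible.

\begin{thm}\label{thm:unconfined}
For every $d\geq6$ and general $C$, the quartic $F$ is a sum of $n$ fourth
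powers one of which does not belong to $\sH_2$. Hence
$\VSP(F,n)\neq\Phi(\tA)$.
\end{thm}

\subsection{Structure of the paper}~

Section \ref{s:conics} describes $\sH_2$ and $F$ by linear algebra. In Section
\ref{s:point} we show that the conics of any apolar scheme pass through one
point of $B$, also over a non-reduced base. Each bi-secant line gives a curve
$D_i\subset\sH_2$, and the assertion can fail only if the scheme meets every
$D_i$ in the largest possible length. A count excludes this. In Section
\ref{s:lift} we lift the point to $A$ and then to $\tA$, by elementary
modifications in the style of Langton \cite{La}, and we prove both theorems.
The proof of Theorem \ref{thm:main} does not use Theorem \ref{thm:TZ}. We do
not determine $\VSP(F,n)$ itself, nor do we treat curves that violate
(G1)--(G3).

\section{Marked conics and the Scorza quartic}\label{s:conics}

In this section we recover the White surface as a determinantal surface, study
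some curves on it, and write down $F$. From now on (G1)--(G3) are in force. A
sheaf is \emph{acyclic} if all its cohomology groups vanish.

\subsection{Review on $B$}~

Let $\fp$ be the space of traceless symmetric $3\times3$ matrices and $\fk$ the
space of skew-symmetric ones. We use the model
\[
B=\{\fa\in G(2,\fp)\mid[\fa,\fa]=0\}
\]
of \cite{IM}. It is cut out by the skew forms $\sigma_k(f,f'):=\tr(k[f,f'])$,
$k\in\fk$, which have rank four for $k\ne0$. Let $\sT$ be the tautological
subbundle, with fibre $\fa_b$ at $b$. The following facts are standard; see
\cite{FN,Il} and \cite[\S2.1]{TZ}.
\begin{enumerate}[(B1)]
\item $B$ contains no plane. The zero scheme $q_u$ of a nonzero
$u\in\fp^*=H^0(\sT^*)$ is a conic, and this identifies $\mP_*\fp^*$ with the
Hilbert scheme of conics. Only finitely many conics are singular at a given
point.
\item The lines on $B$ are the loci $\{b\mid f_v\in\fa_b\}$, where
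$[v]\in\mP^2$ and $f_v:=vv^T-\frac13(v^Tv)\mathbf 1$. The universal line is a
flat triple cover of $B$ branched along a quadric section. The lines meeting a
given one form a line in $\mP^2$ and sweep out a hyperplane section once.
\end{enumerate}
For $0\neq f\in\fp$ the scheme $\{b\mid f\in\fa_b\}$ is a linear space, hence a
point or a line. The centralizer $\fz\subset\fp$ of $f_v$ has dimension three.
The scheme $\{b\mid\fa_b\subset\fz\}$ is again a linear space, so it is the
line given by $v$. The double projection from $b$ is
$\pi_b(b')=(\fa_b+\fa_{b'})^\perp\in\mP_*\fa_b^\perp$. We write $f_i$ and
$\fz_i$ for the matrix and the centralizer belonging to $\beta_i$, and we put
$c_i:=\beta_i\cap C$.

\subsection{The White surface}~

Let $\sE:=\sT^*|_C$, a bundle of rank two and degree $d$. For independent
$u,u'\in\fp^*$, the linear form $u\wedge u'$ is not one of the $\sigma_k$. By
(G1) it does not vanish on $C$. Therefore
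\begin{equation}\label{eq:prop}
\text{a rank one subsheaf of $\sE$ contains at most a one-dimensional subspace
of $\fp^*$.}
\end{equation}
In particular $\fp^*$ injects into $H^0(\sE)$, and $\sE=\sO(a)\oplus\sO(a')$
with $a,a'\geq3$. Put
\[
P:=H^0(\sO_C(2)),\quad W:=H^0(\sE\otimes\omega_C),\quad V:=H^0(\sE),\quad
\bV:=V/\fp^*.
\]
These spaces have dimensions $3$, $g$, $g+4$ and $g-1$. We use an affine
coordinate $t$ on $C$ which is finite on the $c_i$ and at any point under
discussion. Then $P=\langle1,t,t^2\rangle$ and $W=H^0(\sE(-2\infty))$, and we
have a product $P\otimes W\to V$.

Pairing with $f_v$ embeds $W$ in the sections of the line bundle
$\sO_{\mP^2}(2)\otimes\omega_C$ on $\sH_1$. By (B2) this bundle has degree
$2d-6=2g-2$ and $\sH_1$ has genus $g$. Hence $W=H^0(K_{\sH_1})$.

\begin{lem}\label{lem:growth}
If $W'\subset W$ has dimension $k$ with $1\leq k\leq g-3$, then the image of
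$PW'$ in $\bV$ has dimension greater than $k$.
\end{lem}

\begin{proof}
Let $\sE'\subset\sE(-2)$ be the subsheaf generated by $W'$, and let $r$ be its
rank. The kernel of $W'\otimes\sO\to\sE'$ is
$\bigoplus_{j=1}^{k-r}\sO(-b_j)$ with $b_j\geq1$. Thus
\[
\dim PW'=k+2r+\textstyle\sum_j\min(b_j-1,2).
\]
If the assertion fails, then $\fp':=PW'\cap\fp^*$ has dimension at least
$2r+\sum\min(b_j-1,2)$. By (\ref{eq:prop}) we have $r=2$. It follows that
$\deg\sE'=\sum b_j\leq k-1<\deg\sE(-2)$. Since $\fp^*$ generates $\sE$, we get
$\fp'\neq\fp^*$. So $\fp'=f^\perp$ for some $f\neq0$, and all $b_j$ equal one.

Now $\sE/\sE'(2)$ has length $g-k\geq3$. It is a quotient of the cokernel of
$f^\perp\otimes\sO\to\sE$, which is the structure sheaf of
$C\cap\{b\mid f\in\fa_b\}$. This contradicts (G2).
\end{proof}

A marked conic is a pair $([s],[u])\in\mP_*P\times\mP_*\fp^*$ such that $u$
vanishes on the divisor of $s$. Writing $u=s\omega$, we identify $\sH_2$ with
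\[
S:=\{([s],[\omega])\in\mP_*P\times\mP_*W\mid s\omega\in\fp^*\}.
\]
Let $h$ and $D$ be the hyperplane classes of the two factors, and put $M:=D+h$.
An element $f\in\fp$ gives the section $u(f)$ of $\sO_S(M)$, which we also call
$f$. The next result is a form of \cite[Theorem 2.4.18]{TZ}; the determinantal
description is that of \cite{Gi}.

\begin{prop}\label{prop:S}
\begin{enumerate}[$(1)$]
\item $S$ is the blow-up of $\mP_*P$ at the $N$ points $c_i$, and
$D\sim(g-1)h-\sum e_i$, where the $e_i$ are the exceptional curves. The curve
$e_i$ maps isomorphically onto $\mP_*\fz_i^\perp$.
\item $\sO_S(D-h)$ is acyclic, and $\bV^*$ is the kernel of
$P^*\otimes W^*\to H^0(M)$.
\item $S$ embeds in $\mP_*W$ as an arithmetically Cohen--Macaulay surface whose
ideal is generated by cubics. In particular $H^0(2D)=S^2W^*$ and $H^1(jD)=0$
for all $j$.
\end{enumerate}
\end{prop}

\begin{proof}
A length two subscheme of $G(2,\fp)$ imposes four conditions on $\fp^*$, unless
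it lies on a line of the Grassmannian, in which case it imposes three. So the
map $W\otimes\sO(-1)\to\bV\otimes\sO$ on $\mP_*P$ is surjective except at the
$c_i$, where its kernel is isomorphic to $\fz_i^\perp$. Its degeneracy scheme
$\Sigma$ therefore has the Hilbert--Burch resolution
\[
0\to\bV^*\otimes\sO(-1)\to W^*\otimes\sO\to I_\Sigma(g-1)\to0 .
\]
Hence $\Sigma$ has length $N$ and is reduced, and $S=\mP(I_\Sigma)$. This gives
(1) and (2).

By (\ref{eq:prop}), the map $P\otimes\sO(-1)\to\bV\otimes\sO$ on $\mP_*W$ has
rank at least two everywhere. So $S$ is isomorphic to its degeneracy scheme,
which has the expected codimension $g-3$. The Eagon--Northcott complex
gives (3).
\end{proof}

\subsection{Curves attached to the bi-secant lines}~

Since $\sE(-2)$ is very ample, the map $y\colon W\to H^0(\sO_{c_i})$,
$\omega\mapsto\omega(f_i)|_{c_i}$, is surjective. Let $W_i$ be its kernel, and
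put $D_i:=S\cap\mP_*W_i$.

\begin{lem}\label{lem:Di}
\begin{enumerate}[$(1)$]
\item $D_i$ is a divisor in $|D-h+e_i|$ and contains no $e_j$. The section
$f_i$ vanishes to order exactly one along $e_i$.
\item $\dim(W_i\cap W_j)=g-4$ for $i\neq j$.
\item A point of $S$ lies on at most $g-1$ of the $D_i$.
\item $\sO_{D_i}(D-h)$ is acyclic. If $0<\Delta<D_i$, then $\sO_\Delta(D-h)$ is
not acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $S$ we have the identity
\begin{equation}\label{eq:fi}
s|_{c_i}\cdot y(\omega)=u(f_i)\cdot1\quad\text{in }H^0(\sO_{c_i}).
\end{equation}
Modulo constants it becomes a relation $\ell_1y_1+\ell_2y_2=0$. Here
$\ell_1,\ell_2$ span the linear forms vanishing at $c_i\in\mP_*P$, and
$y_1,y_2$ span $W_i^\perp$. So the pencil $W_i^\perp$ has moving part
$|h-e_i|$ and fixed part $D_i$.

Since $D_i\cdot e_i=0$ and $H^0(D-h)=0$, the curves $D_i$ and $e_i$ are
disjoint. Thus $y\neq0$ along $e_i$. After division by the equation of $e_i$,
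the element $s|_{c_i}$ is a unit of $\sO_{c_i}$ at a general point of $e_i$.
By (\ref{eq:fi}), $f_i$ has order one along $e_i$.

Also by (\ref{eq:fi}), $f_i$ vanishes on $D_i$. If $e_j\subset D_i$ with
$j\neq i$, then $f_i\in\fz_j$, and $\langle f_i,f_j\rangle$ is a common point
of $\beta_i$ and $\beta_j$. This contradicts (G2).

(2) The relation just found is an element $\tau_i\in\bV^*$ which kills $PW_i$.
It determines $c_i$, so $\tau_i$ and $\tau_j$ are independent. Hence the image
of $P(W_i\cap W_j)$ in $\bV$ has dimension at most $g-3$. By Lemma
\ref{lem:growth}, $W_i\cap W_j$ has no subspace of dimension $g-3$.

(3) A form $\omega\in W_i$ vanishes on $\{\beta_i\}\times c_i\subset\sH_1$.
These length two subschemes are disjoint, and $\omega$ has $2g-2$ zeros.

(4) The first assertion holds because $\sO(D-h)$ and $\sO(-e_i)$ are acyclic.
Suppose that $\sO_\Delta(D-h)$ is acyclic. Put $G:=D-\Delta$, $k:=\Delta\cdot h$
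and $\nu:=g-k$. By (1) we have $1\le k\le g-3$. Since $\sO(G-h)$ is acyclic,
restriction to a general line gives $h^0(G)=\nu$ and $h^0(G+h)=2\nu+1$. So the
kernel of $P^*\otimes H^0(G)\to H^0(G+h)$ has dimension at least $\nu-1$.

Let $W'$ be the annihilator of $H^0(G)\subset W^*$; it has dimension $k$. By
Proposition \ref{prop:S} (2), the kernel above lies in $\bV^*$, and it kills
$PW'$. Hence the image of $PW'$ in $\bV$ has dimension at most $k$, against
Lemma \ref{lem:growth}.
\end{proof}

\subsection{The conics through a point}~

For $b\in B$, let $Z_b\subset S$ be the zero scheme of $\fa_b$. It
parameterizes the marked conics through $b$. For $t\in C$, let $L_t\in|h|$ be
the zero divisor of $\ell_t:=s(t)$, and let $L_t'$ be its non-exceptional
component. Thus $L_t=L'_t+e_i$ if $t\in c_i$, and $L_t=L'_t$ otherwise. Put
$B^\circ:=B\setminus(C\cup\bigcup\beta_i)$.

\begin{lem}\label{lem:base}
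The scheme $Z_b$ is finite for $b\in B^\circ$. Its divisorial part is $e_i$ for
$b\in\beta_i\setminus C$, and $L_t$ for $b=t\in C$.
\end{lem}

\begin{proof}
We have $e_i\subset Z_b$ if and only if $\fa_b\subset\fz_i$, that is,
$b\in\beta_i$. In that case $f_i\in\fa_b$, so the multiplicity is one by Lemma
\ref{lem:Di} (1).

Suppose that $L'_t\subset Z_b$ and $b\neq t$. Choose a three-dimensional
subspace $\fp_0\subset\fa_b+\fa_t$. Then $\fp_0+\fa_{t'}\neq\fp$ for all
$t'\in C$. So $\fp_0^\perp$ generates a rank one subsheaf of $\sE$, against
(\ref{eq:prop}).

On any other irreducible curve of $S$, both points of the marking move. If such
a curve lay in $Z_b$, then $\pi_b$ would contract its general marking to a
point, against (G3).

Finally, $Z_t$ is defined by $\ell_t\cdot\omega(t)=0$, and $\omega(t)$ consists
of two independent linear forms on $W$. Since $h^0(D-L'_t)\leq1$, they do not
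both vanish on $L_t'$.
\end{proof}

\subsection{The quartic}\label{ss:quartic}~

A pair $x=(t,f)$ with $f\in\fa_t$ is a linear form on $W$ and on $V$, and such
pairs span the dual spaces. For four pairs $x_j=(t_j,\phi_j)$ put
$t_{jk}:=t_j-t_k$ and
\begin{equation}\label{eq:F}
F(x_1,x_2,x_3,x_4):=\sum_{(ijk)}
\frac{\tr(\phi_4\phi_i\phi_j\phi_k)}{t_{4i}t_{ij}t_{jk}t_{k4}},
\end{equation}
where $(ijk)$ runs over the cyclic permutations of $(123)$. The three terms
correspond to the three unoriented $4$-cycles, so $F$ is symmetric. Multiplied
by $dt_1\cdots dt_4$, it is independent of the coordinate. Its residue along
$t_1=t_2$ is a multiple of $\tr([\phi_1,\phi_2]\phi_3\phi_4)$, which is zero.
Hence $F\in S^4W$.

Using $t_{ki}=t_{k4}+t_{4i}$ and collecting terms, we get
\begin{equation}\label{eq:comm}
t_{12}t_{23}t_{31}\,F(x_1,x_2,x_3,x_4)=\frac12\sum_{(ijk)}
\frac{\tr([\phi_4,\phi_i][\phi_j,\phi_k])}{t_{4i}} .
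\end{equation}
For $x=(t_4,\phi_4)$ and $k\in\fk$, the section
$\sigma_k(\phi_4,\cdot)\in\fp^*$ of $\sE$ vanishes at $t_4$. Put
$\rho_x(k):=\sigma_k(\phi_4,\cdot)/(t_4-t)\in V$. Define
$\kappa\colon S^3W\to\bigwedge^3V$ by
$\omega^3\mapsto\omega\wedge t\omega\wedge t^2\omega$. This map is
multiplication by the Vandermonde determinant. So (\ref{eq:comm}) says that, up
to a nonzero constant,
\begin{equation}\label{eq:kappa}
\kappa(\partial_xF)=\sum_{a=1}^3\rho_x(k_a)\wedge\sigma_{k_a},
\end{equation}
where $k_1,k_2,k_3$ is an orthonormal basis of $\fk$ for the trace form.

\begin{prop}\label{prop:F}
\begin{enumerate}[$(1)$]
\item For $b\in B^\circ$, the scheme $Z_b$ has length $n$, lies on no quadric
and is apolar to $F$. Hence $F$ is a functional on $H^0(S,4D)$, and it kills
$\fp\cdot H^0(3D-h)$.
\item Let $R$ be an Artin local $\mC$-algebra, and let $Z\subset S_R$ be a
subscheme such that $F$ kills the quartics containing $Z$. If
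$f,f'\in\fp\otimes R$ vanish on $Z$, then $[f,f']=0$.
\item $F$ is non-degenerate, and $Z_b$ is reduced for general $b$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The length is $M^2=n$. The scheme $Z_b$ is the degeneracy scheme of
$P\otimes\sO(-1)\to(V/\fa_b^\perp)\otimes\sO$ on $\mP_*W$, and it has the
expected codimension $g-1$. So its saturated ideal is generated by the
$3\times3$ minors, that is, by $\kappa^*\bigwedge^3(V/\fa_b^\perp)^*$. Each
$\sigma_k$ maps to zero in $\bigwedge^2\fa_b^*$. By (\ref{eq:kappa}) the minors
therefore kill every $\partial_xF$. The last assertion follows because the
$\fa_b$ span $\fp$.

(2) Lift $f$ and $f'$ to $V^*\otimes R$ and take $\tau\in\bV^*$. On $Z$ all
three functionals kill $s\omega$. So the cubic
$\kappa^*(f\wedge f'\wedge\tau)$ vanishes on $Z$. By (\ref{eq:kappa}) we get
$\tau(\rho_x([f,f']))=0$ for all $x$ and $\tau$.

It remains to see that the linear map $k\mapsto(\rho_x(k)\bmod\fp^*)_x$ is
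injective on $\fk$. If $\rho_x(k)\in\fp^*$, then it vanishes by
(\ref{eq:prop}), because $(t_4-t)\rho_x(k)\in\fp^*$. This means
$[k,\phi_4]=0$. If that holds for all $x$, then $[k,\fp]=0$ and $k=0$.

(3) The same injectivity and (\ref{eq:kappa}) show that $F\neq0$. The conic
through two general points of $C$ is smooth: otherwise $C$ would lie in the
hyperplane section swept out by the lines meeting some line. So the conic
bundle $\{(b,z)\mid z\in Z_b\}\to S$ is an integral threefold, and a general
$Z_b$ is reduced.

For such $b$ we can write $F=\sum_{z\in Z_b}\lambda_z\omega_z^4$ in a unique
way. The coefficient $\lambda$ is a nonzero rational section of a line bundle
on this threefold. So for general $b$ no $\lambda_z$ is zero. Since the
$\omega_z^2$ form a basis of $S^2W$, the quartic $F$ is non-degenerate.
\end{proof}

\begin{rem}
The last argument applies to any nonzero quartic which is apolar to a general
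$Z_b$. Every pencil of quartics has a degenerate member, so such a quartic is
proportional to $F$. Hence $F$ is the quartic of Theorem \ref{thm:TZ}.

Scorza's polar condition can also be checked directly. By (\ref{eq:comm}) we
may replace $f_v$ by $vv^T$. On $\sH_1$, formula (\ref{eq:F}) then becomes the
familiar sum of cyclic products of the Szeg\H{o} kernel
$K(x,x')=v^Tv'/(t-t')$; compare \cite{Fa,FI}. If $K(x_1,x_2)=0$, only one
product survives. The second polar of $F$ at $(x_1,x_2)$ is then the square of
the canonical form $K(x_1,\cdot)K(x_2,\cdot)$, as required in \cite[\S9]{DK}.
\end{rem}

\section{The conics of an apolar scheme have a common point}\label{s:point}

Write $\Ap:=\Ap(F;S)$. From now on $R$ denotes an Artin local $\mC$-algebra.
For $Z\in\Ap(R)$ we have $H^0(\sO_Z(2D))=S^2W^*\otimes R$, and $F$ descends to
a functional $\tau_Z$ on $H^0(\sO_Z(4D))$. Since $F$ is non-degenerate and all
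line bundles on $Z$ are trivial, the pairing
\begin{equation}\label{eq:perfect}
H^0(\sO_Z(L))\times H^0(\sO_Z(4D-L))\xrightarrow{\ \tau_Z\ }R
\end{equation}
is perfect for every divisor $L$ on $S$.

\subsection{A counting argument}

\begin{prop}\label{prop:count}
For every $Z\in\Ap(\mC)$ there is an index $i$ such that the restriction
$H^0(S,3D-h)\to H^0(\sO_{Z\cap D_i}(3D-h))$ is surjective.
\end{prop}

\begin{proof}
Put $Z_i:=Z\cap D_i$.

\smallskip\noindent
\textbf{Step 1.} If the restriction is not surjective for $i$, then $Z_i$ has
length $\binom{g-1}2$.

Let $\sG:=I_{Z_i/D_i}(2D)$. The scheme $Z_i$ imposes independent conditions on
quadrics, and $H^1(\sO_{D_i}(2D))=0$ because $H^1(2D)=H^2(2D-D_i)=0$. Hence
$H^1(\sG)=0$. Since $e_i$ is a line, $H^1(2D-e_i)=0$. So $H^0(S,3D-h)$ surjects
onto $H^0(\sO_{D_i}(3D-h))$, and our assumption gives $H^1(\sG(D-h))\neq0$. By
duality there is a nonzero map
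\[
\sG\to\omega_{D_i}(h-D).
\]
The target is acyclic by Lemma \ref{lem:Di} (4).

Let $\sG'$ be the image and $\Delta\leq D_i$ its schematic support. Then $\sG'$
has finite colength in the subsheaf $\omega_\Delta(h-D)$. This subsheaf has no
sections, and $H^1(\sG')=0$. So the colength is zero and $\omega_\Delta(h-D)$
is acyclic. By duality and Lemma \ref{lem:Di} (4), we get $\Delta=D_i$. As
$\sG$ is pure, the map is an isomorphism. Therefore $\chi(\sG)=0$, and
\[
\operatorname{length}Z_i=\chi(\sO_{D_i}(2D))=M\cdot D_i=\tbinom{g-1}{2}.
\]

\smallskip\noindent
\textbf{Step 2.} The $Z_i$ cannot all have this length.

Suppose they do. By Lemma \ref{lem:Di} (3),
\[
\tbinom g2\tbinom{g-1}2=\textstyle\sum_i\operatorname{length}Z_i
\leq(g-1)\tbinom{g+1}2 ,
\]
which means $g\leq5$.

If $g=4$, then the six $Z_i$ are disjoint by Lemma \ref{lem:Di} (2). Their
total length is $18$, whereas $n=10$.

If $g=5$, the inequality is an equality. So every point of $Z$ lies on exactly
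four of the $D_i$, and each $Z_i$ is a union of connected components of $Z$.
Then $\sum_{j\neq1}\operatorname{length}(Z_1\cap Z_j)=3\cdot6=18$. But each of
these nine intersections lies in a reduced point by Lemma \ref{lem:Di} (2), a
contradiction.
\end{proof}

\subsection{The common point}

\begin{prop}\label{prop:point}
For every $Z\in\Ap(R)$ there is a unique $b\in B(R)$ with $Z\subset Z_b$.
\end{prop}

\begin{proof}
Choose $i$ as in Proposition \ref{prop:count} for the closed fibre of $Z$, and
let $\delta_i$ be an equation of $D_i$. Consider the pairing
\[
H^0(2D+e_i)\times H^0(2D-e_i)\xrightarrow{\ F\ }\mC .
\]
The two spaces have dimensions $n+2$ and $n-3$. The right kernel is zero by
non-degeneracy, so the left kernel has dimension five. It contains
$\delta_i\fp$ by Proposition \ref{prop:F} (1). Moreover $\fp\to H^0(M)$ is
injective, since an element of its kernel commutes with $\fa_b$ for all
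$b\in B^\circ$ by Proposition \ref{prop:F} (2). So the left kernel equals
$\delta_i\fp$. As $Z$ is apolar, it follows that
\[
H^0(I_Z(2D+e_i))\subset\delta_i\fp\otimes R .
\]

Suppose that $f\in\fp\otimes R$ and that $\delta_if$ vanishes on $Z$. By the
choice of $i$ and Nakayama's lemma, every section of $\sO_Z(3D-h)$ has the form
$\xi+\delta_i\xi'$ with $\xi\in H^0(S,3D-h)\otimes R$. We have
$\tau_Z(f\xi+f\delta_i\xi')=F(f\xi)=0$. By (\ref{eq:perfect}), $f$ itself
vanishes on $Z$. Thus multiplication by $\delta_i$ identifies
$\fa_Z:=\{f\in\fp\otimes R\mid f|_Z=0\}$ with the kernel of
\[
r\colon H^0(2D+e_i)\otimes R\to H^0(\sO_Z(2D+e_i)),
\]
a map between free modules of ranks $n+2$ and $n$.

By Proposition \ref{prop:F} (2), the elements of $\fa_Z$ commute. Apply this
first to the closed fibre. Since $B$ contains no plane, the kernel there has
dimension at most two. So $r$ is surjective, and $\fa_Z$ is a commutative
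direct summand of rank two, that is, a point $b\in B(R)$. Any $b'$ with
$Z\subset Z_{b'}$ satisfies $\fa_{b'}\subset\fa_Z$, hence equals $b$.
\end{proof}

\section{Lifting the point to the blow-ups}\label{s:lift}

We now modify the family $Z_b$, first along $C$ and then along the $\beta_i'$,
until it becomes finite. At each step we check that every apolar scheme lifts
uniquely. The constructions are local, and we use analytic coordinates.

\subsection{Admissible families}

\begin{defn}
Let $T$ be a connected complex manifold. Let $m\colon\sF_1\to\sF_0$ be a map of
bundles on $S$ depending holomorphically on $x\in T$. Assume that $\sF_1$ and
$\sF_0$ are direct sums of $r$ and $r+1$ acyclic line bundles, and that
$\det\sF_0\otimes\det\sF_1^{-1}=\sO(2D)$. Put $\sI:=\coker m$. The maximal
minors define a subscheme $U\subset T\times S$ and a surjection
$\sI\to I_U(2D)$. We call $m$ \emph{admissible} if
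\begin{enumerate}[(i)]
\item for every $x$, some summand $\sO(D-h)$ of $\sF_0$ has nonzero image in
$I_{U_x}(2D)$, and
\item for general $x$, the scheme $U_x$ is finite and apolar to $F$.
\end{enumerate}
\end{defn}

A local frame of $\sT$ on $B$ gives an admissible family
$\sigma\colon\sO(-2h)\to\sO(D-h)^{\oplus2}$ with $U_b=Z_b$.

\begin{lem}\label{lem:adm}
Let $m$ be admissible.
\begin{enumerate}[$(1)$]
\item $\sI$ is flat over $T$ with acyclic fibres, and
$H^1(I_{U_x}(2D))=H^1(I_{U_x}(4D))=0$ for all $x$.
\item The direct image of $\sI(2D)$ on $T$ is locally free and commutes with
base change. The functional $F$ kills its image in $H^0(4D)\otimes\sO_T$.
\item If every $U_x$ is finite, then $U$ is flat over $T$ and defines a map
$T\to\Ap$.
\end{enumerate}
\end{lem}

\begin{proof}
By (i) every $m_x$ is injective. This gives flatness and acyclicity. Also by
(i), there is a map $\sO(D-h)\to\sI_x$ with torsion cokernel, so
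$H^2(\sI_x(-D))$ is a quotient of $H^2(-h)=0$. Thus $\sI_x$ is $1$-regular in
the sense of Mumford, and $\sI_x(2D)$ has no higher cohomology. The kernel of
$\sI_x\to I_{U_x}(2D)$ is torsion, so (1) follows. Assertion (2) follows from
the base change theorem and (ii). If $U_x$ is finite, then $\sI_x=I_{U_x}(2D)$
by the Hilbert--Burch theorem. So $U$ is flat, and $U_x$ has length $n$ and
lies on no quadric. By (2) the family is apolar.
\end{proof}

\subsection{One blow-up}\label{ss:one}~

Let $m=(m_1,m'')$ be admissible on a small neighbourhood $T$ of a point $o$ in
a smooth threefold. Let $\{x_1=x_2=0\}$ be a smooth curve through $o$. Assume
that the divisorial part $\Delta$ of $U_o$ is some $L_t$ or some $e_i$, and let
$\Delta'$ be $L_t'$ or $e_i$ accordingly. Assume also that the first column has
source $\sO(-2h)$ and has the form
\begin{equation}\label{eq:column}
m_1=\delta\gamma+x_1\alpha_1+x_2\alpha_2 .
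\end{equation}
Here $\delta\in H^0(\sO(\Delta))$, $\gamma\colon\sO(\Delta-2h)\to\sF_0$ and
$\alpha_j\colon\sO(-2h)\to\sF_0$ depend holomorphically on $x\in T$, and
$\delta(o)$ is an equation of $\Delta$. In both cases $\sO(\Delta-2h)$ is
acyclic, and
\[
\sX:=\sO_\Delta(\Delta-2h)\simeq\sO_\Delta(-z_0)
\]
for a general point $z_0\in\Delta'$. For $v=(v_1,v_2)$ put
\[
\alpha_v:=v_1\alpha_1+v_2\alpha_2,\qquad
G_v=v_1G_1+v_2G_2:=\det(\alpha_v,\gamma,m'').
\]
By (\ref{eq:column}) we have
\begin{equation}\label{eq:xG}
x_1G_1+x_2G_2=\det(m_1,\gamma,m'')\in I_U .
\end{equation}

Let $T'\to T$ be the blow-up along the curve. On the chart $x_2=yx_1$ put
$v=(1,y)$ and
\[
m':=\begin{pmatrix}\alpha_v&\gamma&m''\\-\delta&x_1&0\end{pmatrix},
\]
with target $\sF_0\oplus\sO(\Delta-2h)$. The other chart is symmetric. Up to
sign, the maximal minors of $m'$ are those of $m$ together with $G_v$. So the
new scheme is $U'=U\cap\{G_v=0\}$. By (\ref{eq:xG}) it agrees with $U$ off the
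exceptional divisor, and $m'$ is admissible.

Consider the point $[v]$ over $o$. The image of $\sF_0$ in $\sI'_v$ is
$\sK:=\coker(\gamma,m'')$. The maximal minors of $(\gamma,m'')$ are those of
$m_o$ divided by $\delta$, so they have a finite zero locus. By Hilbert--Burch,
$\sK\simeq I_{U_o}(2D)$. Thus there is an exact sequence
\begin{equation}\label{eq:ext}
0\to I_{U_o}(2D)\to\sI'_v\to\sX\to0,
\end{equation}
and $\sI'_v\to\sO(2D)$ induces the map $\pm G_v\colon\sX\to\sO_{U_o}(2D)$.

\begin{prop}\label{prop:lift}
Assume that at $o$ no $G_v$ with $v\neq0$ vanishes identically on $\Delta'$.
Let $x\in T(R)$ be centred at $o$, and let $Z\in\Ap(R)$ satisfy
$Z\subset U_x$. Then $x$ has a unique lift $x'\in T'(R)$ with
$Z\subset U'_{x'}$.
\end{prop}

\begin{proof}
Let $Z_0$ be the closed fibre of $Z$. Let $\Lambda$ be the space of maps
$\psi\colon\sX\to\sO_{Z_0}(2D)$ such that $\tau_{Z_0}\circ\psi$ vanishes on
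$H^0(\sX(2D))$.

\smallskip\noindent
\textbf{Step 1.} $\dim\Lambda\leq1$.

By (\ref{eq:perfect}), $\psi$ is determined by the functional
$\tau_{Z_0}\circ\psi$ on $H^0(\sX(2D)|_{Z_0})\simeq H^0(\sO_{Z_0\cap\Delta}(2D))$.
Quadrics surject onto this space. So the quadrics through $z_0$, which give
sections of $\sX(2D)$, have an image of codimension at most one.

\smallskip\noindent
\textbf{Step 2.} The case $R=\mC$.

By (\ref{eq:ext}) and Lemma \ref{lem:adm} (1), every section of $\sX(2D)$ lifts
to $\sI'_v(2D)$. By Lemma \ref{lem:adm} (2) we get $G_v|_{Z_0}\in\Lambda$ for
all $v$. By Step 1, some $G_v$ with $v\neq0$ vanishes on $Z_0$.

Suppose that all of them do. Choose $v\neq0$ with $G_v(z_0)=0$. Near $z_0$ we
have $U_o=\Delta$, so the nonzero map
$G_v\colon\sO_\Delta(-z_0)\to I_{Z_0/U_o}(2D)$ extends to $\sO_\Delta$. It
gives a nonzero section of $\sO_{U_o}(2D)$ vanishing on $Z_0$. By Lemma
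\ref{lem:adm} (1) this section comes from a quadric, which then contains $Z_0$.
This is impossible. So there is exactly one point $[v]$ with
$Z_0\subset U'_v$. We may assume that it lies in the chart $v=(1,y)$. Then
$G_2|_{Z_0}$ is a basis of $\Lambda$.

\smallskip\noindent
\textbf{Step 3.} Induction on the length of $R$.

We look for $y\in R$ with $x_2=yx_1$ and $(G_1+yG_2)|_Z=0$. Let
$\varepsilon\ne0$ be a non-unit killed by the maximal ideal. Lift the unique
solution modulo $\varepsilon$ to some $y\in R$. Then
\[
x_2-yx_1=\varepsilon\mu,\qquad(G_1+yG_2)|_Z=\varepsilon\psi,
\]
where $\mu\in\mC$ and $\psi$ is a section on $Z_0$. Restrict (\ref{eq:xG}) to
$Z$. Since $\varepsilon x_1=0$, we obtain $\mu G_2|_{Z_0}=0$, so $\mu=0$. Thus
$x'=(x,y)$ is a point of $T'(R)$.

The map $\sI'_{x'}\to\sO_Z(2D)$ kills $\sF_0$ and is divisible by
$\varepsilon$. So it is $\varepsilon$ times a map $\sX\to\sO_{Z_0}(2D)$, namely
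$\pm\psi$. Every section of $\sX(2D)$ lifts to $\sI'_{x'}(2D)$, and $F$ kills
the image of the lift by Lemma \ref{lem:adm} (2). As $Z$ is apolar over $R$,
this shows that $\psi\in\Lambda$. Hence there is a unique $c\in\mC$ with
$\psi+cG_2|_{Z_0}=0$, and $y+c\varepsilon$ is the unique solution.
\end{proof}

\subsection{The blow-up along $C$}\label{ss:C}~

Let $o$ be a point of $C$, with coordinate $t_0$. Choose local coordinates
$(t,x_1,x_2)$ on $B$ with $C=\{x_1=x_2=0\}$. Along $C$ we have
$\sigma=\ell_t\,\omega(t)$. So $\sigma$ has the form (\ref{eq:column}) with
$\delta=\ell_t$ and $\gamma=\omega(t)$, and $\Delta=L_{t_0}$ by Lemma
\ref{lem:base}. At a marked conic $(s,u)\in L_{t_0}$ we have
\[
G_v=\partial_vu\wedge\omega(t_0),\qquad \partial_tu=s'(t_0)\,\omega(t_0),
\]
where the section $u$ of $\sT^*$ is differentiated at its zero $o$.

\begin{lem}\label{lem:C}
For $v\neq0$, the section $G_v$ does not vanish identically on $L'_{t_0}$. If
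$o\in\beta_i$, then the linear map $v\mapsto G_v|_{e_i}$ is nonzero.
\end{lem}

\begin{proof}
Consider the quadratic form $Q(u):=\partial_vu\wedge\partial_tu$ on
$\fa_o^\perp$. Choose $w\in T_oB$ outside the plane
$\langle v,\partial_t\rangle$ and outside the tangent planes of the finitely
many conics singular at $o$. Some nonzero $u\in\fa_o^\perp$ has
$\partial_wu=0$. Then $du$ has kernel exactly $\mC w$, so $Q(u)\neq0$.

By (G3), $L'_{t_0}$ maps birationally onto the plane curve $\pi_o(C)$. This
curve has degree $M\cdot L'_{t_0}\geq g-1\geq3$, so it does not lie in the
conic $\{Q=0\}$. This proves the first assertion.

At a general point of $e_i$ we have $\omega(t_0)\neq0$, because $e_i$ has
multiplicity one in $Z_o$. There $q_u$ is smooth at $o$, so $du$ is surjective.
Since $\partial_tu\wedge\omega(t_0)=0$, some $G_v$ is nonzero at that point.
\end{proof}

So Proposition \ref{prop:lift} applies. Locally on $A$ we obtain an admissible
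family, equal to $\sigma$ off the exceptional divisor $E_C$; denote its fibres
by $U_a$. Let $\Gamma_i$ be the closed subscheme of the base defined by the
condition $e_i\subset U_a$.

\begin{lem}\label{lem:Gamma}
$\Gamma_i=\beta_i'$ as schemes. The divisorial part of $U_a$ is $e_i$ for
$a\in\beta'_i$, and $U_a$ is finite for $a\notin\bigcup\beta_i'$.
\end{lem}

\begin{proof}
Off $E_C$, the scheme $\Gamma_i$ is $\{b\mid\fa_b\subset\fz_i\}=\beta_i$. So
$\Gamma_i$ contains $\beta_i'$, and it maps into $\beta_i$
scheme-theoretically. By Lemma \ref{lem:C}, it meets the fibre $\zeta$ of $E_C$
over a point of $c_i$ in one reduced point $a$. A vector in $T_a\Gamma_i$
differs from a vector in $T_a\beta_i'$ by one in
$T_a\zeta\cap T_a\Gamma_i=0$. Hence $\Gamma_i=\beta_i'$. The rest follows from
Lemmas \ref{lem:base} and \ref{lem:C}.
\end{proof}

\subsection{The blow-up along the bi-secant lines}\label{ss:beta}~

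Let $o\in\beta'_i$. Write $e:=e_i$, and let $\eta$ be an equation of $e$. We
first arrange that the first column is divisible by $\eta$ along $\beta_i'$.
This is clear if $o\notin E_C$.

If $o\in E_C$, the columns are $(\alpha_v,-\ell_t)$ and $(\gamma,x_1)$, and
$\sigma=x_1\alpha_v+\ell_t\gamma$. Let $s_i\in P$ be the monic equation of
$c_i$, and let $\ell_\infty(s)$ be the leading coefficient of $s$. On
$\beta'_i$ the function $x_1$ generates the ideal of $c_i$. So $s_i(t)/x_1$ is
holomorphic on $\beta_i'$; extend it to a function $\mu$ near $o$. Add
$\mu\ell_\infty$ times the second column to the first. Along $\beta'_i$, the
new last entry is $\ell:=s_i(t)\ell_\infty-\ell_t$, which vanishes on $e$. The
other entries, multiplied by $x_1$, give $\sigma+\ell\gamma$, which also
vanishes on $e$. So the new first column is divisible by $\eta$ along
$\beta_i'$.

We are therefore in the situation of \ref{ss:one}, with centre $\beta_i'$,
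$\Delta=e$ and $\delta=\eta$. We use the notation of \ref{ss:one} afresh.

\begin{lem}\label{lem:beta}
For $v\neq0$, the section $G_v$ does not vanish identically on $e$.
\end{lem}

\begin{proof}
Suppose that $\eta$ divides $G_v$. The section $f_i$ vanishes on $U_o$, so
$(f_i/\eta)G_v\in I_{U_o}$. By Lemma \ref{lem:Di} (1), $f_i/\eta$ restricts to
a nonzero section of degree two on $e$. Hence the kernel of
$G_v\colon\sO_e(-1)\to\sO_{U_o}(2D)$ is $\sO_e(-1-j)$ with $0\leq j\leq2$. By
(\ref{eq:ext}) we get an exact sequence
\[
0\to\sO_e(-1-j)\to\sI'_v\to I_{U'_v}(2D)\to0 .
\]
Since $H^1(\sO_e(1-j))=0$, every quartic containing $U'_v$ comes from
$H^0(\sI'_v(2D))$. So $U'_v$ is apolar to $F$ and lies on no quadric. As
$\sI'_v$ is acyclic, $j=h^0(I_{U'_v}(2D))=0$. This means that
$G_v\in I_{U_o}$.

The map $w\mapsto\det(w,\gamma,m'')$ identifies $\sK$ with a twist of the ideal
$\eta^{-1}I_{U_o}$. So the class of $\alpha_v$ in $\sK$ is divisible by $\eta$.
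Since $(\gamma,m'')|_e$ is injective, we can write
$\alpha_v|_e=\xi\gamma+m''\xi'$ globally on $e$, with
$\xi\in H^0(\sO_e(e))=0$.

By (\ref{eq:column}), the derivatives of the maximal minors of $m$ in the
direction $v$ restrict on $e$ to the maximal minors of $(\alpha_v,m'')$. These
vanish. So the normal direction $v$ is tangent to $\Gamma_i$, against Lemma
\ref{lem:Gamma}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Non-degeneracy is Proposition \ref{prop:F} (3). By Lemmas \ref{lem:Gamma} and
\ref{lem:beta}, the admissible families that we have constructed locally on
$\tA$ have finite fibres. By Lemma \ref{lem:adm} (3) they define local maps to
$\Ap$. These agree with $b\mapsto Z_b$ over $B^\circ$, so they glue to a map
$\Phi\colon\tA\to\Ap$. It is algebraic because $\tA$ and $\Hilb^nS$ are
projective.

Let $Z\in\Ap(R)$. By Proposition \ref{prop:point} there is a unique
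$b\in B(R)$ with $Z\subset Z_b$. By Proposition \ref{prop:lift} and Lemma
\ref{lem:C}, it has a unique lift $a\in A(R)$ with $Z\subset U_a$. By
Proposition \ref{prop:lift} and Lemma \ref{lem:beta}, this has a unique lift
$\tilde a\in\tA(R)$ with $Z\subset\Phi(\tilde a)$. (Away from the centres of
the blow-ups there is nothing to lift.) Both schemes are flat of length $n$, so
$Z=\Phi(\tilde a)$.

Thus $\Phi$ is bijective on $R$-points for every Artin local $\mC$-algebra $R$.
It is therefore \'etale and bijective, hence an isomorphism.

In particular $\Ap$ is irreducible and closed in $\Hilb^n\mP_*W$. Its reduced
members are exactly the decompositions of $F$ into $n$ fourth powers of points
of $S$, and they are dense by Proposition \ref{prop:F} (3). Hence
$\Ap=\VSP(F,n;S)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:unconfined}$]
We find a reduced $Z_b$ with three collinear points, and then move these points
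along their line.

\smallskip\noindent
\textbf{Step 1.} Let $Q_z$ be the quadric such that $Q\mapsto F(Q_zQ)$ is
evaluation at $z\in S$. Put $\Xi:=\{z\mid Q_z(z)=0\}$. Suppose that
$z\in Z\in\Ap$. By (\ref{eq:perfect}), $Q_z|_Z$ generates the socle of $\sO_Z$
at $z$. So $Z$ is reduced at $z$ if and only if $z\notin\Xi$. In particular
$\dim\Xi\leq1$.

\smallskip\noindent
\textbf{Step 2.} For general $C$ and general $t_1\in C$, the plane curve
$\pi_{t_1}(C)$ has degree $g$ and only nodes \cite[Lemma 2.4.12]{TZ}. Each of
its $\binom{g-1}2$ nodes is a conic $q_u$ with $q_u\cap C=t_1+t_2+t_3$ and
$t_2\neq t_3$. The points $t_2$ and $t_3$ move with $t_1$: if $t_2$ were fixed,
the markings $t_1+t_3$ would give a curve in $Z_{t_2}$ excluded by Lemma
\ref{lem:base}. So each $t_j$ is general. The three points are distinct, since
otherwise one of the curves $\pi_{t_j}(C)$ would have a cusp. The conic is
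smooth, since it contains no bi-secant line.

The marked conics $(t_2+t_3,u)$ are $\binom{g-1}2$ distinct points of the
scheme $S\cap\{\omega(t_1)=0\}$, which has length $D^2=\binom{g-1}{2}$. So this
scheme is reduced. Off $L_{t_1}$ it coincides with $\Phi(a)$ for any $a$ over
$t_1$, by (\ref{eq:ext}). Hence $(t_2+t_3,u)\notin\Xi$. By symmetry, none of
the three markings of $q_u$ lies in $\Xi$.

\smallskip\noindent
\textbf{Step 3.} Let $Y\subset B$ be the surface swept out by an irreducible
one-dimensional family of such conics. It contains $C$, so $\deg Y\geq10$ by
(G1). We claim that $Z_b$ is reduced for general $b\in Y$.

If not, $Y$ is also swept out by components of conics of $\Xi$. By Step 2 these
form a different family. On a resolution of $Y$, let $q_1,q_2$ be general
members of the two families and $H$ the hyperplane class. Then
$(q_1+q_2)^2\geq2$ and $H\cdot(q_1+q_2)\leq4$. The Hodge index theorem gives
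$H^2\leq8$, a contradiction.

\smallskip\noindent
\textbf{Step 4.} Take a general $b\in Y$, lying on $q_u$, and put
$\omega_0:=u/\prod_j(t-t_j)$. The reduced apolar scheme $Z_b$ contains the
three points $[(t-t_j)\omega_0]$ of the line
$L:=\mP_*\langle\omega_0,t\omega_0\rangle$. By (\ref{eq:prop}) these are the
only points of $L\cap S$. The three corresponding terms of $F$ add up to a
non-degenerate binary quartic. By Sylvester's theorem its apolar cubics form a
pencil without base points. A general member of the pencil replaces the three
terms by fourth powers of three points of $L\setminus S$.
\end{proof}

\end{document}
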